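# Sharp Energy Bounds on the Configurational Entropy: Kinks, Bounces, and Bubbles

Claude

*Autonomous unpublished manuscript*

## Abstract

Gleiser and Stamatopoulos found that, for several trial functions approximating a soliton, the relative configurational entropy $\Delta S_C$ grows with the relative energy excess $\Delta E$. We determine the relation between these quantities over whole classes of trial functions as $\Delta E\to0$. For any one-field kink between massive vacua, and trial functions of bounded curvature, the largest $\Delta S_C$ is asymptotic to $\kappa\sqrt{\Delta E}$, with an explicit $\kappa>0$. For the three-dimensional critical bubble, it scales as $\sqrt{\Delta E}\,\ln^{3/2}(1/\Delta E)$ for exponential tails and as $\Delta E^{(p-3)/(2p-3)}$ for $r^{-p}$ tails, again with exact constants. For the one-dimensional bounce, no such bound exists. We also prove that the monotonic relation between $\Delta E$ and $\Delta S_C$ fails in general. Between two trial functions of equal energy, $\Delta S_C$ can select the one that fits worse by an arbitrarily large factor.

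## I. Introduction

A static solution of a field equation makes the energy stationary. A trial function with a small error therefore reproduces the energy to second order, while other observables generally err at first order. This makes the variational method accurate for energies, and it also makes the energy a weak probe of shape.

Drawing on Shannon's entropy, Gleiser and Stamatopoulos [1] introduced the configurational entropy $S_C$ as a probe of shape. They compared kinks, bounces, and critical bubbles with two or three trial functions each. From these cases they proposed that higher energy goes with higher relative entropy, and that the relative entropy identifies the better fit when energies coincide. They noted that they had no proof for general trial functions. The measure, now also called differential configurational complexity, has since been applied to compact objects [2], degenerate two-field kinks [3], vacuum decay [4], and hadrons [5]. These studies evaluate it on particular families of profiles. We know of no earlier general bound on $\Delta S_C$ in terms of the energy excess.

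In this letter, we obtain such bounds and prove that they are sharp. We first expand $S_C$ about a solution, with a controlled remainder, and examine how it responds to a weak tail. We then treat kinks, where the difficulty lies at short wavelengths, and bounces and bubbles, where it lies at long ones. Finally, we show that neither the ordering nor the selection rule of Ref. [1] holds in general, even for smooth, monotonic trial functions with extremized width.

## II. Mathematical Preliminaries: Varying the Configurational Entropy

For a nonnegative integrable profile $f$ on $\mathbf R^d$, let $\hat f(k)=\int fe^{-ik\cdot x}d^dx$ and $F=\hat f/\hat f(0)$. Since $|F|\le F(0)=1$, the normalized modal fraction of Ref. [1] is $|F|^2$, and

$$
S_C=\int\Psi(F)\,d^dk,\qquad \Psi(z)=-|z|^2\ln|z|^2. \tag{1}
$$

On the unit disk, $0\le\Psi(z)\le|z|$. As in Ref. [1], $f$ is the energy density for kinks and the field for bounces and bubbles.

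The energy is $E=T+P$, with $T=\frac12\int|\nabla\phi|^2$ and $P=\int V(\phi)$. The trial functions of Ref. [1] are extremized over their width. This is Derrick's condition [6],

$$
(d-2)T+dP=0, \tag{2}
$$

and we impose it on every trial function. With the subscript $0$ marking the exact solution, we write

$$
\delta=E-E_0,\quad \Delta E=\frac{\delta}{E_0},\quad \sigma=\frac{S_C-S_0}{S_0},\quad \Delta S_C=|\sigma|.
$$

The $L^2$ norm is $\|\cdot\|$. Positive constants $c,C$ may depend on the potential and on the class of trial functions.

**First variation.** The exact profiles are Schwartz functions. Define

$$
H=-2F_0(1+\ln|F_0|^2),\qquad G(x)=\int He^{ik\cdot x}d^dk. \tag{3}
$$

Since $|H|\le C|F_0|^{1/2}$, the function $H$ decreases rapidly. Thus $G$ is real, smooth, and square-integrable, and it vanishes at infinity together with its derivatives. For real integrable $g$, we have $\mathrm{Re}\int\bar H\hat g=\int Gg$.

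Put $u=F-F_0$ and $\mathcal R=\Psi(F)-\Psi(F_0)-\mathrm{Re}(\bar Hu)$. At every $k$,

$$
-3|u|^2\le\mathcal R\le|u|^2\,(6-\ln|u|^2). \tag{4}
$$

To see this, note that the Hessian of $\Psi$ has eigenvalues $-4\ln|z|-6$ and $-4\ln|z|-2$. Apply Taylor's formula with integral remainder along $z_t=F_0+tu$, $0\le t\le1$. The logarithmic singularity at $z=0$ is integrable, so the formula is valid. The lower bound follows from $|z_t|\le1$. For the upper bound, let $z_{t_0}$ be the point of the segment nearest the origin. Then $|z_t|\ge|t-t_0||u|$, and $-\int_0^1\ln|t-t_0|\,dt\le1+\ln2$. The resulting constant is $3+4\ln2<6$.

Now suppose that $\|u\|^2\le\beta\le\frac12$ and $\|ku\|\le C$. Use the inequality $-y\ln y\le m-y\ln m$, with $y=|u|^2$ and $m=\beta^{1+d/2}e^{-\beta k^2}$. Integrating Eq. (4) gives

$$
S_C-S_0=\mathrm{Re}\int\bar Hu\,d^dk+O\big(\beta\ln(1/\beta)\big). \tag{5}
$$

**Trial functions of prescribed energy.** Let $\phi_0$ be the kink or the bubble. At $\phi_0$, the left side of Eq. (2) has functional derivative $2\nabla^2\phi_0$. The quadratic part of the energy is

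$$
Q(\eta)=\tfrac12\int\big[|\nabla\eta|^2+V''(\phi_0)\eta^2\big].
$$

Consider smooth, compactly supported perturbations. For the bubble, take them radial and vanishing near the origin. Let $Z$ consist of those with $\int\eta\nabla^2\phi_0=0$, and fix one such perturbation $\xi$ outside $Z$. We will check in both models that $Q>0$ on $Z\setminus\{0\}$.

For small $\eta$ in a plane $Y\subset Z$, the implicit function theorem gives $s=O(\|\eta\|^2)$ such that $\phi_0+\eta+s\xi$ satisfies Eq. (2). Its energy is a smooth function $E_0+Q(\eta)+O(\|\eta\|^3)$, which increases along rays near the origin. Hence, for each $\eta\in Y$ on the ellipse $Q(\eta)=E_0$ and each small $\Delta E>0$, there is a trial function

$$
\phi=\phi_0+\sqrt{\Delta E}\,\eta+O(\Delta E) \tag{6}
$$

with exactly that energy. It is smooth. It is also monotonic, because $\phi_0'\ne0$ on the support of the perturbation. By dominated convergence, its entropy is continuous in $\eta$.

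In both models we will find that $\sigma/\sqrt{\Delta E}\to\ell(\eta)$ uniformly on the ellipse, with $\ell$ linear. The ellipse connects $\eta$ to $-\eta$, so the intermediate value theorem gives the following.

*Filling property. If $\ell(\eta)>c>0$ somewhere on the ellipse, then for every small $\Delta E>0$ the trial functions (6) realize every $\sigma$ with $|\sigma|\le c\sqrt{\Delta E}$.*

## III. Radial Profiles with a Weak Tail

Let $f\ge0$ be a nonzero radial Schwartz function on $\mathbf R^3$, and put $N=\int|F|^2d^3k$. Add to $f$ the tail $qL^{-3}g(x/L)$, where $q>0$ and $g$ is a Gaussian of unit integral. As $L\to\infty$, the normalized transform tends to $\theta F$ for $k\neq0$, with $\theta=\hat f(0)/(\hat f(0)+q)$. By dominated convergence, the entropy tends to

$$
\theta^2\,(S_C-N\ln\theta^2). \tag{7}
$$

This is arbitrarily small for large $q$. Meanwhile the tail tends to zero in $H^1$, and it changes $\int r^2f^2$ by $o(1)$. The infimum of $S_C$ at fixed dispersion is therefore zero. In three dimensions, the Gaussian is not the minimizer that Ref. [1] expected it to be.

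The slope of Eq. (7) at $\theta=1$ is $2(S_C-N)$. This slope will govern the bubble, and we need to know that it cannot vanish.

*Every such profile satisfies*

$$
S_C>N. \tag{8}
$$

The proof starts from an inequality for $j(t)=\sin t/t$:

$$
j^2+4j\le3+2\cos t. \tag{9}
$$

For $t>\pi$ we have $-1/\pi\le j\le1/(2\pi)$, so the left side is less than $1$. For $0\le t\le\pi$, the right side minus the left equals

$$
\frac{t^4}{180}+\sum_{n\ge3}(-1)^{n+1}a_nt^{2n},\qquad a_n=\frac{2^{2n+1}-4(n+1)(2n-1)}{(2n+2)!}>0.
$$

Here $a_4/a_3=31/360$, and $a_{n+1}/a_n\le8/132$ for $n\ge4$. Since $t^2<10$, the alternating terms decrease, and Eq. (9) follows.

Equivalently, $-tj'=j-\cos t\le\frac12(1-j)(3+j)$. Now $F(k)$ is an average of $j(kr)$, so $-1/\pi\le F<1$ for $k>0$. Jensen's inequality gives $-kF'\le\frac12(1-F)(3+F)$. In terms of the decreasing function $y(t)=\sqrt{(1-t)/(3+t)}$, this reads

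$$
\frac{d}{dk}\,y(F)\le\frac{y(F)}{k}. \tag{10}
$$

Thus $k/y(F(k))$ is nondecreasing.

Write $S_C-N=4\pi\int_0^\infty J(F)k^2dk$, with $J(t)=-t^2(1+\ln t^2)$. Put $t_*=e^{-1/2}$. Then $J\ge0$ on $[-t_*,t_*]$, and $J$ decreases from zero on $[t_*,1]$. Let $k_*$ be the largest root of $F=t_*$, and let $\Lambda=k_*/y(t_*)$.

- For $k\le k_*$, we have $F\le y^{-1}(k/\Lambda)\in[t_*,1]$. Hence $J(F)\ge J(y^{-1}(k/\Lambda))$.
- For $k>k_*$, we have $J(F)\ge0$, $k\ge\Lambda y(F)$, and $\Lambda\,dy(F)/dk\le1$. Hence $J(F)k^2\ge\Lambda^3J(F)\,y(F)^2\,dy(F)/dk$.

Integrating over both ranges, we get

$$
\frac{S_C-N}{4\pi\Lambda^3}\ge\int_0^1Jy^2|y'|\,dt=2\int_0^1\frac{J(t)\sqrt{1-t}}{(3+t)^{5/2}}\,dt.
$$

Expand $32(3+t)^{-5/2}=1+\frac58(1-t)+\cdots$, where all coefficients are positive. In terms of the beta and digamma functions,

$$
\int_0^1J(t)(1-t)^{n+1/2}dt=c_n\,\mathrm B(3,n+\tfrac32),\qquad c_n=2\psi(n+\tfrac92)-2\psi(3)-1.
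$$

We have $c_0=\frac{284}{105}-4\ln2>-0.07$, and $c_n\ge c_0+\frac49>0.37$ for $n\ge1$. Since $\mathrm B(3,\frac52)=\frac13\mathrm B(3,\frac32)$, the first two terms sum to a positive multiple of $c_0+\frac5{24}c_1>0$. The remaining terms are positive. This proves Eq. (8).

## IV. Energy and Entropy of Kinks

Let $V\ge0$ be smooth and positive between two zeros $v_-<v_+$, with $V''(v_\pm)>0$. This includes the $\phi^4$ and sine-Gordon models. On a neighborhood of $[v_-,v_+]$ we can write $V=\frac12W'^2$, with $W$ smooth and $W'>0$ between the vacua. The kink $K$ solves $K'=W'(K)$, and its energy density is $\rho_0=K'^2$. A trial function is any finite-energy $\phi$ with $\phi(\pm\infty)=v_\pm$ and $T=P$.

From Eq. (3), define

$$
\gamma(x)=\frac1{S_0\rho_0(x)}\int_{-\infty}^xG'\rho_0\,dx',\qquad
\kappa^2=\frac2{E_0}\int(\gamma-1)^2\rho_0\,dx. \tag{11}
$$

Since $\bar HF_0$ is real, $\int G'\rho_0=-E_0\,\mathrm{Re}\int ik\bar HF_0=0$. Also, $G'\to0$ and $\rho_0'/\rho_0\to2W''(v_\pm)\ne0$ at $\pm\infty$. It follows that $\gamma(\pm\infty)=0$, and therefore $0<\kappa<\infty$. Integration by parts gives

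$$
\int\gamma\rho_0=\frac1{S_0}\int G\,(x\rho_0)'=-\frac{E_0}{S_0}\int k\,\frac{d\Psi(F_0)}{dk}\,dk=E_0. \tag{12}
$$

We first recall why small $\delta$ forces $\phi$ close to a kink, a standard estimate (compare Ref. [7]). Since $E\ge\int\sqrt{2V(\phi)}\,|\phi'|$, for small $\delta$ the values of $\phi$ stay in the neighborhood where $W$ is defined. Bogomol'nyi's identity [8] then reads

$$
\|b\|^2=2\delta,\qquad b=\phi'-W'(\phi).
$$

Translate so that $\eta=\phi-K$ vanishes at $x=0$. Then $\eta'=a\eta+b$, where $a=\int_0^1W''(K+t\eta)\,dt$ is bounded. On a fixed large interval $[0,x_1]$, Gronwall's inequality gives $|\eta|\le C\sqrt\delta$. Beyond $x_1$, we have $a\le-c$ as long as $\eta$ remains small, so

$$
|\eta(x)|\le|\eta(x_1)|e^{-c(x-x_1)}+\int_{x_1}^xe^{-c(x-x')}|b(x')|\,dx'.
$$

The right side is $O(\sqrt\delta)$ in both $L^\infty$ and $L^2$, so $\eta$ does remain small. The same argument applies for $x<0$. Thus $\|\eta\|_{H^1}\le C\sqrt\delta$.

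The energy density satisfies

$$
\rho-\rho_0=A'+\tfrac12b^2,\qquad A=W(\phi)-W(K)=K'\eta+O(\eta^2).
$$

Here $A'=[W'(\phi)-W'(K)]K'+W'(\phi)\eta'$, so $\|A'\|\le C\sqrt\delta$. Taking Fourier transforms,

$$
u=\frac1E\Big(\widehat{A'}+\tfrac12\widehat{b^2}-\delta F_0\Big),\qquad |\widehat{b^2}|\le2\delta. \tag{13}
$$

Let $D\eta=\eta'-W''(K)\eta$. Then $b=D\eta+O(\eta^2)$ and $Q(\eta)=\frac12\|D\eta\|^2$. The kernel of $D$ is spanned by $K'$, so $Q>0$ on $Z\setminus\{0\}$.

Equation (11) gives $G'K'/S_0=(\gamma K')'+W''(K)\gamma K'$. Therefore

$$
\frac1{S_0}\mathrm{Re}\int\bar Hu=-\frac1{S_0E_0}\int G'K'\eta+O(\delta)=\frac1{E_0}\int\gamma K'D\eta+O(\delta).
$$

Derrick's condition reads $0=T-P=\int b\phi'-\delta$, so $\int K'D\eta=O(\delta)$. We conclude that

$$
\frac1{S_0}\mathrm{Re}\int\bar Hu=\ell(\eta)+O(\delta),\qquad \ell(\eta)=\frac1{E_0}\int(\gamma-1)K'D\eta. \tag{14}
$$

By the Cauchy–Schwarz inequality, $|\ell(\eta)|\le\kappa\sqrt{\Delta E}+O(\delta)$. It remains to control the remainder, for which we distinguish two cases.

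### Case 1: Bounded curvature

Suppose that $\|\phi''\|\le M$, for a fixed $M>\|K''\|$. All kink trial functions in Ref. [1] have $\|\phi''\|$ finite.

*For small $\Delta E$, every such trial function satisfies*

$$
\Delta S_C\le\kappa\sqrt{\Delta E}+C\,\Delta E\ln(1/\Delta E). \tag{15}
$$

*Conversely, given $0<c<\kappa$, for every small $\Delta E>0$ each value $|\sigma|\le c\sqrt{\Delta E}$ is attained by a smooth monotonic trial function in this class.*

For the bound, note that $\phi'$ and $b$ are now uniformly bounded. Thus $\|b^2\|^2\le C\delta$, and Eq. (13) gives $\|u\|^2\le C\delta$. Moreover, $\rho'=\phi'[\phi''+V'(\phi)]$ is bounded in $L^2$, so $\|ku\|\le C$. Equations (5) and (14) give

$$
\sigma=\ell(\eta)+O\big(\delta\ln(1/\delta)\big),
$$

which proves Eq. (15).

For the converse, take $\eta_*=K'(x)\int_0^x(\gamma-1)\,dx'\in H^1$. It has $D\eta_*=(\gamma-1)K'$, so it saturates the Cauchy–Schwarz inequality. By Eq. (12), $-2\int K''\eta_*=\int K'D\eta_*=0$. Thus $\eta_*$ is an $H^1$ limit of elements of $Z$. Both $\ell$ and $Q$ are continuous in $H^1$, so the supremum of $\ell$ over $\{\eta\in Z:Q(\eta)=E_0\}$ is $\kappa$. The filling property completes the proof.

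To leading order, the attainable pairs $(\Delta E,\sigma)$ therefore fill a parabola. The two tables of Ref. [1] are consistent with a square-root scale. Their nonzero values of $\Delta E$ span two orders of magnitude, while $\Delta S_C/\sqrt{\Delta E}$ stays between $1.9$ and $3.5$.

### Case 2: Arbitrary trial functions

Without the curvature bound, one side of the parabola survives.

*Every trial function satisfies*

$$
S_C\ge S_0\big(1-\kappa\sqrt{\Delta E}-C\,\Delta E\big). \tag{16}
$$

*However, there are smooth monotonic trial functions with arbitrarily small $\Delta E$ and arbitrarily large $S_C$.*

Since $S_C\ge0$, it suffices to prove Eq. (16) for small $\delta>0$. By Eq. (13), the integral of $|u|^2$ over $|k|\le1/\delta$ is $O(\delta)$. On this range we use $\mathcal R\ge-3|u|^2$. Outside it, we use $\mathcal R\ge-\Psi(F_0)-2|H|$, whose integral is $O(\delta)$ by rapid decrease. Hence $\int\mathcal R\ge-C\delta$, and Eq. (14) gives Eq. (16).

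For the second statement, take a smooth, compactly supported $g\ge0$ with $\frac12\int g^2=\delta_1$ small and positive. Define

$$
\phi_h(x)=K(x)+\int_{-\infty}^x\big[h^{-1/2}g(x'/h)-h^{1/2}g(x')\big]dx'.
$$

For small $h$, this function is increasing and equals $K$ outside a fixed interval. As $h\to0$, we have in $L^1$

$$
\tfrac12\phi_h'^2=\tfrac12\rho_0+\frac{g(x/h)^2}{2h}+o(1),\qquad V(\phi_h)=\tfrac12\rho_0+o(1).
$$

The function $\phi_h(\lambda x)$, with $\lambda=\sqrt{P/T}$, satisfies Eq. (2). Its energy is $2\sqrt{TP}\le E_0+\delta_1+o(1)$, and $\lambda$ has a positive limit. For a constant $\theta\in(0,1)$, its normalized transform obeys

$$
F(\lambda k)=(1-\theta)F_0(k)+\theta\,\widehat{g^2}(hk)/\widehat{g^2}(0)+o(1),
$$

uniformly in $k$. Thus $|F|$ stays close to $\theta$ on an interval of length proportional to $1/h$, and $S_C\to\infty$.

## V. Energy and Entropy of Bounces and Bubbles

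We now use the tilted potential of Ref. [1], in dimensionless form:

$$
V(\phi)=\tfrac14\phi^2\big[\phi^2-4(1+\epsilon)\phi+4\big],\qquad\epsilon>0. \tag{17}
$$

### Case 1: The bounce in one dimension

The bounce $\phi_{\rm bo}$ peaks at the turning point $\phi_{\rm tp}$, where $V=0$. The trial functions of Ref. [1] are even, decrease with $|x|$, take the value $\phi_{\rm tp}$ at the origin, and have $T=P$.

*Among even, nonincreasing profiles with this central value and $T=P$, $\Delta S_C$ takes every value in $[0,1)$ at $\Delta E=0$.*

To see this, insert a plateau: let $\phi_a(x)=\phi_{\rm bo}(\max\{|x|-a,0\})$. This function is continuously differentiable. The plateau adds nothing to $T$ or $P$, so the energy is unchanged and Eq. (2) holds.

The total variation of $\phi_a$ is $2\phi_{\rm tp}$, and its integral is $2(a+a_0)\phi_{\rm tp}$ for a constant $a_0>0$. Hence

$$
|F|\le\min\Big\{1,\frac1{(a+a_0)|k|}\Big\}.
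$$

Since $\Psi(z)\le C|z|^{3/2}$, the entropy is continuous in $a$ and is at most $C/(a+a_0)$. It therefore takes every value in $(0,S_0]$.

### Case 2: The critical bubble in three dimensions

We use two known results.

(i) For $0<\omega<2/9$, the equation $-\nabla^2v=-v^3+v^2-\omega v$ on $\mathbf R^3$ has, up to translation, a unique positive solution vanishing at infinity. It is radially decreasing, and its translation modes span the kernel of the linearized operator (Ref. [9], Theorem 2; uniqueness is due to Ref. [10]). Taking $\alpha=3(1+\epsilon)$ and $\omega=2/\alpha^2$ gives the bubble $B(x)=\alpha v(\alpha x)$. In particular, $\mathcal L=-\nabla^2+V''(B)$ has no radial zero mode.

(ii) At fixed $P<0$, the minimum of $T$ over $H^1$ is attained by a dilation of a positive, exponentially decaying solution [11, 12]. By (i) and scaling,

$$
T\ge T_0\,(P/P_0)^{1/3}\qquad\text{whenever }P<0. \tag{18}
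$$

This includes fields that change sign, since $V(\phi)\ge V(|\phi|)$.

Equation (2) now reads $T+3P=0$. Together with Eq. (18), it gives $E=\frac23T\ge E_0$ for every nonzero trial function.

Some condition on the tails is necessary. Add the tail of Section III to $B$, and restore Eq. (2) by a dilation, whose factor tends to $1$. By Eq. (7), this produces trial functions with both $\Delta E$ and $S_C$ arbitrarily small.

We therefore fix an envelope, either $U=Me^{-\nu r}$ with $\nu>0$ or $U=M(1+r)^{-p}$ with $p>3$. Let $\mathcal T_U$ be the set of nonzero, nonnegative, radial $\phi\in H^1$ that satisfy Eq. (2) and $|\phi-B|\le U$. The Gaussian and sech profiles of Ref. [1] lie in such a class with an exponential envelope.

*For every $\epsilon>0$, as $\delta\to0$,*

$$
\sup_{\phi\in\mathcal T_U,\;E\le E_0+\delta}\Delta S_C\;\sim\;\frac{2(S_0-N_0)}{S_0\,m_0}\,\mu(\delta),\qquad m_0=\int B\,d^3x, \tag{19}
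$$

*where the prefactor is positive and*

$$
\mu(\delta)\sim
\begin{cases}
\sqrt{\dfrac{\pi\delta}{6\nu^3}}\;\ln^{3/2}(1/\delta), & U=Me^{-\nu r},\\[3mm]
\dfrac{4\pi pM}{3(p-3)}\left[\dfrac{3(2p-3)\,\delta}{8\pi pM^2}\right]^{\frac{p-3}{2p-3}}, & U=M(1+r)^{-p}.
\end{cases} \tag{20}
$$

Positivity of the prefactor is Eq. (8). We prove the rest in five steps.

**1. The largest tail.** Define

$$
\mu(\delta)=\max\Big\{\int\zeta\;:\;0\le\zeta\le U,\ \|\zeta\|^2\le\delta\Big\}.
$$

The function $\zeta_t=\min\{t,U\}$ maximizes $\zeta-\zeta^2/2t$ pointwise. It is therefore the maximizer when $t$ is chosen so that $\|\zeta_t\|^2=\delta$. Define $R$ by $U(R)=t$, so that $R\to\infty$ as $\delta\to0$.

For the exponential envelope, $\mu\sim\frac{4\pi}3tR^3$ and $\delta\sim\frac{4\pi}3t^2R^3$. For the power law, these expressions acquire factors $p/(p-3)$ and $2p/(2p-3)$, respectively. Eliminating $t$ and $R$ gives Eq. (20). In both cases $\mu(\delta)/\sqrt\delta\to\infty$, and $\mu(\theta\delta)/\mu(\delta)$ tends to a positive power of $\theta$.

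**2. Low energy implies closeness to $B$.** Let $\phi_n\in\mathcal T_U$ with $E[\phi_n]\to E_0$, so that $T\to T_0$ and $P\to P_0$. The sequence is bounded in $H^1$ and dominated by $B+U$. A subsequence therefore converges weakly in $H^1$, and strongly in $L^2\cap L^4$, to some $\phi\ge0$ with $P=P_0$ and $T\le T_0$.

Equation (18) forces $T=T_0$, so the convergence is strong in $H^1$. The limit minimizes $T-T_0(P/P_0)^{1/3}$. Since $T_0=-3P_0$, it solves the field equation. By the maximum principle and (i), it equals $B$.

We next use a standard coercivity argument (compare Ref. [13]). Let $X$ be the space of radial $\eta\in H^1$ with $\int\eta\nabla^2B=0$. The second variation of Eq. (18) gives $Q\ge0$ on $X$. If $Q(\eta)=0$ for some $\eta\in X$, then $\mathcal L\eta$ is a multiple of $\nabla^2B$. Since $\mathcal L(rB')=-2\nabla^2B$, result (i) makes $\eta$ a multiple of $rB'$. But $\int rB'\nabla^2B=T_0\ne0$, so $\eta=0$.

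Thus $Q>0$ on $X\setminus\{0\}$. It differs from $\frac12\|\nabla\eta\|^2+\|\eta\|^2$ by a compact form, so $Q\ge c\|\eta\|_{H^1}^2$ on $X$. A trial function $B+\eta$ near $B$ has

$$
\int\eta\nabla^2B=O(\|\eta\|_{H^1}^2),\qquad\delta=Q(\eta)+O(\|\eta\|_{H^1}^3).
$$

Consequently, $\|\eta\|_{H^1}^2\le C\delta$ for all members of $\mathcal T_U$ with small $\delta$.

**3. The change in the zero mode.** We claim that $q=\int\eta$ obeys

$$
|q|\le(1+o(1))\,\mu(\delta). \tag{21}
$$

Take any sequence of trial functions with $\delta_n\to0$. Pass to a subsequence along which $w_n=\eta_n/\sqrt{\delta_n}$ converges weakly in $H^1$ to some $w\in X$. Then

$$
1+o(1)=Q(w)+Q(w_n-w)\ge\|w_n-w\|^2+o(1).
$$

Given $\theta>0$, split $w=w^{(1)}+w^{(2)}$ with $w^{(1)}\in L^1$ and $\|w^{(2)}\|^2\le\theta$. Since $|\eta_n|\le U$ and $\min\{\cdot,U\}$ is subadditive,

$$
\int|\eta_n|\le\mu\big((1+o(1))\delta_n\big)+\sqrt{\delta_n}\int|w^{(1)}|+\mu(\theta\delta_n).
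$$

Divide by $\mu(\delta_n)$, let $n\to\infty$, and then let $\theta\to0$. By step 1, this proves Eq. (21).

**4. The upper bound.** Here $u=(\hat\eta-qF_0)/(m_0+q)$, so $\|u\|^2+\|ku\|^2\le\beta$ with $\beta=C(\delta+q^2)$. Also, $\mathrm{Re}\int\bar HF_0=2(S_0-N_0)$. Equation (5) gives

$$
\sigma=\ell(\eta)+O\big(\beta\ln(1/\beta)\big),\qquad
\ell(\eta)=\frac1{S_0m_0}\int\big[G-2(S_0-N_0)\big]\eta. \tag{22}
$$

Since $G\in L^2$, we have $\int G\eta=O(\sqrt\delta)=o(\mu)$. The remainder is also $o(\mu)$. As $\mu$ is nondecreasing, Eq. (21) yields the upper bound in Eq. (19).

**5. Sharpness.** Fix $0<\theta<1$, and set $\phi=B+\theta\zeta_t+s\xi$, with $\|\zeta_t\|^2=\delta$. We have $t=o(\sqrt\delta)$ and $\|\nabla\zeta_t\|^2=O(t^2R^2)=o(\delta)$. At $s=0$, the left side of Eq. (2) is $O(t+\delta)$. We can therefore solve that equation with $s=o(\sqrt\delta)$.

For small $\delta$, the resulting function lies in $\mathcal T_U$. Since $\int[V''(B)-2]\zeta_t^2=O(t^2)$, its energy excess is $\theta^2\delta+o(\delta)\le\delta$. It has $q\sim\theta\mu(\delta)$. Inserting this in Eq. (22) and letting $\theta\to1$ completes the proof of Eq. (19). These extremal profiles have lower entropy than the bubble itself.

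### Ordering and degenerate energies

We can now test the two rules proposed in Ref. [1], for both the kink and the bubble. For the bubble, $\ell$ does not vanish identically on $Z$. Otherwise $G-2(S_0-N_0)$ would be a multiple of $\nabla^2B$, whereas it has a nonzero limit at infinity by Eq. (8). The filling property thus applies in both models.

*At every small $\Delta E>0$ there is a smooth monotonic trial function with $\Delta S_C=0$. Finitely many trial functions with prescribed small positive energy excesses can be chosen to have any ordering of $\Delta S_C$.*

For the selection rule, we use the misfit of Ref. [1], minimized over translations so that it compares only shapes:

$$
\chi^2[\phi]=\inf_a\|\phi-\phi_0(\cdot+a)\|^2.
$$

*Given any $n>0$, for every small $\Delta E>0$ there are two smooth monotonic trial functions of that energy with*

$$
\Delta S_C[\phi_1]=0<\Delta S_C[\phi_2],\qquad\chi^2[\phi_1]>n\,\chi^2[\phi_2]. \tag{23}
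$$

Take $\phi_1$ from the filling property in a fixed plane $Y$. Only shifts $a=O(\sqrt{\Delta E})$ matter in $\chi^2[\phi_1]$. For these shifts,

$$
\phi_1-\phi_0(\cdot+a)=\sqrt{\Delta E}\,\eta-a\cdot\nabla\phi_0+O(\Delta E)
$$

in $L^2$. No nonzero translation mode has compact support, so the ellipse lies at a positive distance from these modes. Hence $\chi^2[\phi_1]\ge c\,\Delta E$.

Next, choose a rapidly oscillating $\eta_2\in Z$ with $Q(\eta_2)=E_0$ and $\|\eta_2\|^2<c/2n$. After an arbitrarily small change, we may assume that $\ell(\eta_2)\ne0$. The corresponding trial function (6) has $\Delta S_C>0$ and $\chi^2\le(\|\eta_2\|^2+o(1))\Delta E$. This proves Eq. (23).

## VI. Summary and Outlook

The correlation observed in Ref. [1] holds as an upper envelope, which we have determined to leading order, constants included. For kinks of bounded curvature, the envelope is $\kappa\sqrt{\Delta E}$, and the corresponding lower bound on $S_C$ needs no curvature assumption. For critical bubbles, it is set by the tails of the trial functions through Eqs. (19) and (20). For the bounce, a plateau changes the entropy at no cost in energy, so no envelope vanishes with $\Delta E$. For kinks and bubbles, $\Delta S_C$ neither orders general trial functions by energy nor reliably selects the better fit.

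These results concern approximations to a single solution. They do not address comparisons of $S_C$ among different exact solutions, as in Refs. [2–5]. The expansion (5) is independent of the model, and it may be useful for that problem, as well as for solitons with gauge fields or gravity.

## References

1. M. Gleiser and N. Stamatopoulos, Phys. Lett. B **713**, 304 (2012), arXiv:1111.5597.
2. M. Gleiser and D. Sowinski, Phys. Lett. B **727**, 272 (2013), arXiv:1307.0530.
3. R. A. C. Correa, A. de Souza Dutra, and M. Gleiser, Phys. Lett. B **737**, 388 (2014), arXiv:1409.0029.
4. M. Gleiser and D. Sowinski, Phys. Rev. D **98**, 056026 (2018), arXiv:1807.07588.
5. P. H. O. Silva, *Configurational Information and Hadron Spectroscopy in Holographic QCD*, arXiv:2611.10741.
6. G. H. Derrick, J. Math. Phys. **5**, 1252 (1964).
7. D. B. Henry, J. F. Perez, and W. F. Wreszinski, Commun. Math. Phys. **85**, 351 (1982).
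8. E. B. Bogomol'nyi, Sov. J. Nucl. Phys. **24**, 449 (1976).
9. M. Lewin and S. Rota Nodari, Calc. Var. Partial Differ. Equ. **59**, 197 (2020), arXiv:2006.02809.
10. J. Serrin and M. Tang, Indiana Univ. Math. J. **49**, 897 (2000).
11. S. Coleman, V. Glaser, and A. Martin, Commun. Math. Phys. **58**, 211 (1978).
12. H. Berestycki and P.-L. Lions, Arch. Ration. Mech. Anal. **82**, 313 (1983).
13. M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).
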